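\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{property}{Property}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{On Extending Ricci Flow by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(t)$, $0\le t<T<\infty$, be a Ricci flow on a closed $n$-manifold. Bing Wang proved that the flow continues past $T$ when its Ricci curvature has a lower bound and its scalar curvature lies in $L^{(n+2)/2}$ of space-time. We give a short proof, in which one comparison with the linear heat equation replaces the isoperimetric estimate, the Sobolev inequality and the Moser iteration. It covers all $n\ge2$ at once and needs only $Ric\ge -A(1+|R|)g$.
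\end{abstract}

\section{Why does an integral of $R$ detect a singularity?}

Hamilton~\cite{Ha1} showed that a Ricci flow on a closed manifold can stop at a finite time only if its curvature tensor is unbounded. Using the no local collapsing theorem of Perelman~\cite{Pe}, Sesum~\cite{Se} showed that the Ricci tensor is then unbounded too. Wang went from pointwise bounds to integral ones. His main result is the following (the notation is in Definition~\ref{def}).

\begin{theorem}[Wang~\cite{Wa}]\label{main}
Let $(M^n,g(t))$, $0\le t<T<\infty$, be a closed Ricci flow. Assume that
\begin{enumerate}
\item $Ric\ge -Ag$ on $M\times[0,T)$ for a constant $A>0$;
\item $\|R\|_\alpha<\infty$ for some $\alpha$ with $\frac{n+2}{2}\le\alpha\le\infty$.
\end{enumerate}
Then the flow extends smoothly past $T$.
\end{theorem}

The difficulty is that $R$ might be large only on a set too small for the integral to notice. At the scale where $R$ is of size one the full curvature is not known to be bounded, so no smooth limit is available to exclude this. Wang derives a local Sobolev inequality from Croke's isoperimetric estimate, improves the critical integrability of $R$, and then runs a Moser iteration. Di Matteo~\cite{DM} extends the theorem to mixed norms and complete flows by the same method. These are the only proofs we know of. Related integral criteria, under other hypotheses, are in~\cite{MC,LS,He,CT}.

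In this note we show directly that the set where $R$ is large cannot be small.

\begin{theorem}\label{level}
Let $(M^n,g(t))$, $0\le t<T<\infty$, be a closed Ricci flow with
\begin{equation}\label{pinch}
Ric\ge -A(1+|R|)\,g
\end{equation}
for a constant $A>0$. If the flow does not extend past $T$, then there is $c>0$ such that, for all large $\lambda$, the set $\{R\ge\lambda\}$ has space-time measure
\[
m(\lambda)\ge c\,\lambda^{-\frac{n+2}{2}}.
\]
\end{theorem}

Theorem~\ref{main} follows by integrating in $\lambda$. The idea is to start the heat equation from $R$ shortly before $R$ reaches a new maximum. The solution $v$ stays below $R$, but not far below, so it is large somewhere. Under Ricci flow, $v$ obeys a gradient estimate in which no curvature appears. Hence $v$, and with it $R$, is large on a whole ball.

\begin{remark}
The gradient estimate is the classical one of Bernstein type; see~\cite[Theorem 4.1]{Ba} for a sharp form. Bounding $R$ from below on a ball by a heat solution and its gradient estimate is also a known device. Deng, Wang and Zhang use it for ancient flows in~\cite[Lemma 5.2]{DWZ}, where they point to a still earlier use. Our contribution is to combine it with the opposite comparison at a maximum of $R$, and to observe that this makes Sections 4 and 5 of~\cite{Wa} unnecessary. We quote no Sobolev inequality, heat kernel bound or regularity theorem in their place.
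\end{remark}

\noindent{\bf Organization.} Section 2 contains the notation and two standard theorems, both of which are also used in~\cite{Wa}. Section 3 reproves Sesum's theorem, which~\cite{Wa} quotes; a reader who grants it may skip that section. Section 4 contains the heat equation comparison, and Section 5 deduces the two theorems.

\section{Preliminary}

A closed Ricci flow is a smooth solution of $\partial_tg=-2Ric$ on a compact connected manifold $M^n$, $n\ge2$, without boundary. Write $B_t(x,r)$ and $\Vol_t$ for the balls and the volume of $g(t)$, and put $\Box=\partial_t-\Delta_{g(t)}$. Then
\begin{equation}\label{evol}
\Box R=2|Ric|^2.
\end{equation}
We use the maximum principle in its simplest form: if $\Box f\le0$, then $\max_Mf(\cdot,t)$ is nonincreasing in $t$. For instance, \eqref{evol} gives $R\ge\min_MR(\cdot,0)$.

\begin{definition}\label{def}
Give $M\times[0,T)$ the measure $d\mu_{g(t)}\,dt$, and let $\|\cdot\|_\alpha$ be its $L^\alpha$ norm. Set
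\[
m(\lambda)=\int_0^T\Vol_t\{x\in M: R(x,t)\ge\lambda\}\,dt.
\]
\end{definition}

\begin{example}
On a round sphere that vanishes at time $T$ we have $R=\frac{n}{2(T-t)}$, and the volume is a multiple of $(T-t)^{n/2}$. So $m(\lambda)$ is a multiple of $\lambda^{-(n+2)/2}$ for large $\lambda$, and the exponent in Theorem~\ref{level} is sharp. Wang uses the same example for Theorem~\ref{main}.
\end{example}

The lower Ricci bound enters only through the next observation.

\begin{property}\label{alg}
Assume \eqref{pinch} and put $L=\sqrt n\,(1+2nA)$. If $Q\ge1$, then $|Ric|\le LQ$ wherever $|R|\le Q$.
\end{property}

\begin{proof}
Each eigenvalue of $Ric$ is at least $-2AQ$. Their sum is at most $Q$, so each is at most $Q+2(n-1)AQ$.
\end{proof}

We quote two theorems about a closed Ricci flow on $[0,T)$, $T<\infty$. The first is no local collapsing in its scalar curvature form; see~\cite[\S13]{KL} or~\cite[Chapter 8]{To}.

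\begin{theorem}[Perelman]\label{nlc}
There is $\kappa>0$ with the following property. If $(x,t)\in M\times[0,T)$, $0<r\le1$, and $|R(\cdot,t)|\le r^{-2}$ on $B_t(x,r)$, then $\Vol_tB_t(x,r)\ge\kappa r^n$.
\end{theorem}

The second is the usual blowup at points of maximal $|Rm|$. It combines Theorem~\ref{nlc} with Hamilton's extension and compactness theorems~\cite{Ha1,Ha2}; see~\cite[Chapter 8]{To}. Only Section 3 needs it.

\begin{theorem}[Hamilton, Perelman]\label{blow}
If the flow does not extend past $T$, there are $x_i\in M$, $t_i\to T$ and $r_i\to0$ such that the pointed flows $(M,r_i^{-2}g(t_i+r_i^2t),x_i)$, $-1\le t\le0$, converge in the smooth Cheeger--Gromov sense to a complete Ricci flow $(N,h(t),y)$ with $|Rm|(y,0)=1$.
\end{theorem}

\section{The Case of Bounded Ricci Curvature}

The result of this section and its proof by volume comparison are due to Sesum~\cite{Se}. We include them because Theorem~\ref{main} contains this case.

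\begin{proposition}[Sesum]\label{sesum}
A closed Ricci flow on $[0,T)$, $T<\infty$, with $|Ric|\le K<\infty$ extends past $T$.
\end{proposition}

\begin{proof}
Otherwise take the limit given by Theorem~\ref{blow}. It is Ricci flat, since $Kr_i^2\to0$. Fix $s<T$ and put $\epsilon=K(T-s)$. For large $i$, the flow equation gives $e^{-2\epsilon}g(s)\le g(t_i)\le e^{2\epsilon}g(s)$. Hence
\[
r_i^{-n}\Vol_{t_i}B_{t_i}(x_i,r_i)\ \ge\ e^{-n\epsilon}r_i^{-n}\Vol_sB_s(x_i,e^{-\epsilon}r_i)\ \longrightarrow\ e^{-2n\epsilon}\omega_n,
\]
where $\omega_n$ is the volume of the Euclidean unit ball. The convergence holds because $g(s)$ is a fixed smooth metric on a compact manifold. Letting $i\to\infty$ and then $s\to T$, we see that the unit ball about $y$ in $(N,h(0))$ has volume at least $\omega_n$. By the equality case of the Bishop--Gromov inequality, this ball is flat. That contradicts $|Rm|(y,0)=1$.
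\end{proof}

\begin{remark}
Wang also shows that the flow extends if $\|Rm\|_\alpha<\infty$ for some finite $\alpha\ge\frac{n+2}2$. His blowup proof is already short. By Theorem~\ref{blow}, a singularity forces $\int_{t_i-r_i^2}^{t_i}\int_M|Rm|^\alpha\,d\mu\,dt\ge c\,r_i^{n+2-2\alpha}\ge c>0$ for large $i$. Since $r_i\to0$, this is impossible for an integrable function.
\end{remark}

\section{Heat Equation Comparison for Scalar Curvature}

Both lemmas concern a closed Ricci flow on a time interval $[a,b]$.

\begin{lemma}\label{grad}
If $v$ is smooth, $\Box v=0$ and $|v(\cdot,a)|\le Q$, then $2(t-a)|\nabla v|^2\le Q^2$.
\end{lemma}

\begin{proof}
The flow equation and Bochner's formula give
\begin{align*}
\partial_t|\nabla v|^2&=2\langle\nabla\Delta v,\nabla v\rangle+2Ric(\nabla v,\nabla v),\\
\Delta|\nabla v|^2&=2\langle\nabla\Delta v,\nabla v\rangle+2Ric(\nabla v,\nabla v)+2|\nabla^2v|^2.
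\end{align*}
So $\Box|\nabla v|^2\le0$. Since $\Box v^2=-2|\nabla v|^2$, we get $\Box\big(v^2+2(t-a)|\nabla v|^2\big)\le0$, and the maximum principle applies.
\end{proof}

\begin{lemma}\label{ball}
Let $Q,L>0$ and $r=(8L\sqrt Q)^{-1}$, and let $b-a=16r^2$. Suppose that
\[
|R|\le Q\quad\text{and}\quad|Ric|\le LQ\quad\text{on }M\times[a,b],\qquad \max_MR(\cdot,b)=Q.
\]
Then for every $t\in[b-8r^2,b]$ there is a point $x_t$ such that $R(\cdot,t)\ge Q/4$ on $B_t(x_t,r)$.
\end{lemma}

\begin{proof}
Solve the linear equation $\Box v=0$ on $M\times[a,b]$ with $v(\cdot,a)=R(\cdot,a)$. By \eqref{evol} we have $0\le\Box(R-v)\le2L^2Q^2$. The maximum principle therefore gives
\begin{equation}\label{compare}
0\le R-v\le2L^2Q^2(t-a)\le32L^2Q^2r^2=\frac Q2 .
\end{equation}
Fix $t\in[b-8r^2,b]$ and let $x_t$ be a maximum point of $v(\cdot,t)$. The maximum of $v$ does not increase in time, so \eqref{compare} yields
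\[
v(x_t,t)\ge\max_Mv(\cdot,b)\ge\frac Q2 .
\]
Since $t-a\ge8r^2$, Lemma~\ref{grad} gives $|\nabla v|\le Q/(4r)$ at time $t$. Thus $R\ge v\ge Q/2-Q/4$ on $B_t(x_t,r)$.
\end{proof}

The centre $x_t$ is free to move with $t$. This is why we never have to compare balls at different times.

\section{Proof of Theorems~\ref{main} and~\ref{level} for $n\ge2$}

\begin{proof}[Proof of Theorem~\ref{level}]
By Proposition~\ref{sesum}, $|Ric|$ is unbounded. By Property~\ref{alg}, so is $|R|$. Take any
\[
Q>\max\Big\{1,\ \frac1T,\ \max_{M\times[0,T/2]}|R|\Big\},
\]
and let $b\in(T/2,T)$ be the first time at which $\max_M|R|=Q$. Since $R\ge\min_MR(\cdot,0)>-Q$, we have $\max_MR(\cdot,b)=Q$. On $M\times[0,b]$ we have $|R|\le Q$ and $|Ric|\le LQ$, with $L\ge1$ as in Property~\ref{alg}.

Put $r=(8L\sqrt Q)^{-1}$. Then $16r^2<T/4<b$, so Lemma~\ref{ball} applies on $[b-16r^2,b]$. Also $r\le1$ and $|R|\le Q\le r^{-2}$, so each ball $B_t(x_t,r)$ has volume at least $\kappa r^n$ by Theorem~\ref{nlc}. Hence
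\begin{equation}\label{slice}
\Vol_t\{R(\cdot,t)\ge Q/4\}\ge\kappa r^n\qquad\text{for all }t\in[b-8r^2,b].
\end{equation}
Integrating in $t$ and writing $\lambda=Q/4$, we obtain
\[
m(\lambda)\ge8\kappa r^{n+2}=\frac{8\kappa}{(16L)^{n+2}}\,\lambda^{-\frac{n+2}2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound $Ric\ge-Ag$ implies \eqref{pinch}. Suppose the flow does not extend. By Theorem~\ref{level}, $m(\lambda)\ge c\lambda^{-(n+2)/2}$ for all $\lambda$ beyond some $\lambda_0>0$. So $\|R\|_\infty=\infty$, and for $\frac{n+2}2\le\alpha<\infty$,
\[
\|R\|_\alpha^\alpha\ \ge\ \alpha\int_0^\infty\lambda^{\alpha-1}m(\lambda)\,d\lambda\ \ge\ c\,\alpha\int_{\lambda_0}^\infty\lambda^{\alpha-\frac{n+2}2}\,\frac{d\lambda}\lambda\ =\ \infty .
\]
This contradicts the second hypothesis.
\end{proof}

\begin{remark}
Inequality \eqref{slice} also gives the closed case of Di Matteo's mixed norm theorem~\cite{DM}. Let $1\le p,q<\infty$ and $\frac n{2p}+\frac1q\le1$. Under the hypotheses of Theorem~\ref{level},
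\[
\int_{b-8r^2}^b\Big(\int_M|R|^p\,d\mu\Big)^{q/p}dt\ \ge\ c'\,Q^{\,q\left(1-\frac n{2p}-\frac1q\right)}\ \ge\ c'>0,
\]
with $c'$ independent of $Q$. The length of the interval tends to zero as $Q\to\infty$, so the integral over $[0,T)$ is infinite.
\end{remark}

\begin{remark}
Our proof of Theorem~\ref{main} used only \eqref{pinch}, and in dimension three \eqref{pinch} always holds. Indeed, scale so that the least eigenvalue $\nu$ of the curvature operator is at least $-1$ at time zero. The Hamilton--Ivey estimate~\cite[Theorem 4.1]{Ha3} gives $R\ge|\nu|(\log|\nu|-3)$ wherever $\nu<0$. Hence $\nu\ge-\max\{e^4,R\}$, which implies \eqref{pinch}. This recovers Wang's three-dimensional corollary.
\end{remark}

\begin{corollary}[Wang~\cite{Wa}]
A closed three-dimensional Ricci flow on $[0,T)$, $T<\infty$, extends past $T$ whenever $\|R\|_\alpha<\infty$ for some $\alpha\ge\frac52$.
\end{corollary}

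Wang asked whether his lower Ricci bound can be weakened or removed. Condition \eqref{pinch} is one weakening. As for removal, the recent preprint~\cite{OA} announces closed flows in high dimensions that become singular in finite time with bounded scalar curvature. Such flows would show that some condition besides the integral bound is needed. Nothing above depends on that result.

\end{document}
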